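\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
\newcommand\cc{\mathcal{C}}
\newcommand\ci{\mathcal{I}}
\newcommand\cj{\mathcal{J}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cm{\mathcal{M}}
\newcommand\crr{\mathcal{R}}
\newcommand\cw{\mathcal{W}}


\begin{document}
\title[Localizing class-combinatorial model categories]
{Localizing class-combinatorial model categories: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

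\begin{abstract}
A theorem of Chorny and Rosick\'y states that the Bousfield--Friedlander localization of a nice, proper, simplicial class-combinatorial model category at a strongly class-accessible functor is class-combinatorial. We show by an example that one clause of this conclusion, the bound on the size of factorizations, is false.

We prove all the other clauses by a short direct argument which uses neither the simplicial structure nor left properness. The remaining clause holds exactly when certain homotopy pullbacks have bounded size, for instance when $\mu$-presentable objects are closed under pullbacks for large $\mu$. We also show that every class-combinatorial model category is nice.
\end{abstract}

\maketitle

\section{Introduction}
Some useful model categories, such as those of small functors on a large category, are too big to be combinatorial in the sense of J.~Smith. Chorny and Rosick\'y \cite{CR1,CR2} accommodated them by allowing classes of generators, and called the resulting model categories \emph{class-combinatorial}. Size estimates which are automatic for sets of generators then have to be built into the definition.

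Their main theorem, \cite[3.14]{CR2}, concerns a nice, proper, simplicial class-combinatorial model category $\ck$ and a strongly class-accessible homotopy idempotent functor $L$ on $\ck$. It is assumed that $L$ preserves weak equivalences and that $L$-equivalences are stable under pullback along $L$-fibrations. The conclusion is that the $L$-localization exists and is class-combinatorial. Since the cofibrations do not change, this amounts to three claims, the last two for all regular $\mu$ sharply above a fixed cardinal.
\begin{enumerate}
\item[(A)] The localized model structure exists.
\item[(B)] Its trivial cofibrations are generated by a cone-coreflective class of morphisms between $\mu$-presentable objects.
\item[(C)] In it, a morphism between $\mu$-presentable objects has a (trivial cofibration, fibration) factorization through a $\mu$-presentable object.
\end{enumerate}

Our aim is a simpler proof of this theorem. However, \emph{it cannot be proved as stated, because {\rm(C)} is false}: Example~\ref{counter} satisfies every hypothesis and violates (C) for every $\mu$. The proof in \cite{CR2} needs a certain pullback $P(f)$ of $\mu$-presentable objects to be $\mu$-presentable. For this it embeds $\ck$ into presheaves on its $\mu$-presentable objects and applies \cite[2.3]{CR2}. That lemma assumes the indexing category to be complete, whereas the category of $\mu$-presentable objects need not even have finite limits.

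Theorem~\ref{main} proves (A) and (B) under weaker hypotheses than the original ones. It also shows that (C) holds if and only if each $P(f)$ receives a weak equivalence from a $\mu$-presentable object. So we obtain the original conclusion in all the cases where it is true (Corollary~\ref{cor}). In \cite[2.13 and 3.9]{CR2}, generating classes are reached through the pseudopullback theorem and Smith's lemma, and the size estimate goes through presheaves and weighted limits. Here both (B) and the criterion for (C) follow by lifting arguments from one short lemma about chains (Lemma~\ref{chain}). No result of \cite{CR2} is used. Independently of this proof, Proposition~\ref{nice} shows that niceness is automatic, which was left open in \cite[2.5 and 2.12]{CR2}.

Several ingredients are borrowed. The proof of (A), included for completeness, is that of Bousfield and Friedlander \cite[Appendix A]{BF}; see also \cite[9.3]{Bo} and \cite{St}. Lemma~\ref{chain} is a reduced form of the back-and-forth argument in \cite[3.1]{CR1} and \cite[\S1]{Lo}. The retract argument which finishes (B) is Smith's \cite[1.8]{B}, used as in \cite[2.13]{CR2}. Closure of presentable objects under finite limits occurs as a hypothesis in Low's work \cite{Lo} on the locally presentable case, where it can always be arranged. A different criterion for cofibrant generation of such localizations, for functor categories, is given in \cite{BBGJS}. Item numbers in \cite{CR1,CR2} refer to the arXiv versions.

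\section{Class-combinatorial model categories}

We work in G\"odel--Bernays set theory with global choice. Categories are locally small, diagrams are small, and $\lambda,\mu,\nu$ denote regular cardinals. Factorizations in model categories need not be functorial. A morphism of $\ck^\to$ is called a \emph{square}.

We follow the terminology of \cite{CR1,CR2}. A category is \emph{class-$\lambda$-accessible} if it has $\lambda$-filtered colimits and each object is a $\lambda$-filtered colimit of $\lambda$-presentable ones. If it is also complete and cocomplete, it is \emph{locally class-$\lambda$-presentable}. A functor between class-$\lambda$-accessible categories is \emph{strongly class-$\lambda$-accessible} if it preserves $\lambda$-filtered colimits and $\lambda$-presentable objects. Omitting $\lambda$ means ``for some $\lambda$''.

For a class $\cc$ of morphisms, $\cof(\cc)$ consists of the retracts of transfinite composites of pushouts of members of $\cc$, and $\cc^\square$ of the morphisms with the right lifting property against $\cc$. The class $\cc$ is \emph{cone-coreflective} if every morphism $f$ admits a set $\cc_f\subseteq\cc$ such that all squares from members of $\cc$ to $f$ factor through members of $\cc_f$. We write $\lambda\vartriangleleft\mu$ for the relation ``sharply smaller'' of \cite{AR}; it implies $\lambda<\mu$.

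\begin{defi}[{\cite[2.1 and 2.11]{CR2}}]\label{def}
A locally class-$\lambda$-presentable model category $\ck$ is \emph{class-$\lambda$-combinatorial} if, for all $\mu\trianglerighteq\lambda$, each of its two weak factorization systems $(\cl,\crr)$ satisfies:
\begin{enumerate}
\item $\cl=\cof(\cc)$ for some cone-coreflective class $\cc$ of morphisms between $\mu$-presentable objects;
\item every morphism between $\mu$-presentable objects has an $(\cl,\crr)$ factorization through a $\mu$-presentable object.
\end{enumerate}
It is \emph{nice} if the inclusion $\cw\to\ck^\to$ of the full subcategory of weak equivalences is strongly class-accessible.
\end{defi}

\begin{rem}\label{facts}
Besides elementary model category theory, we use the following facts.

(1) The relation $\vartriangleleft$ is transitive, and any set of regular cardinals has an upper bound for it. One has $\lambda\vartriangleleft\lambda^+$, and $\omega\vartriangleleft\mu$ for uncountable $\mu$. A $\mu$-small colimit of $\mu$-presentable objects is $\mu$-presentable. See \cite[1.16 and 2.13]{AR}.

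(2) Let $\mu\trianglerighteq\lambda$. In a class-$\lambda$-accessible category $\ck$, every object is a $\mu$-directed colimit of $\mu$-presentable objects. The same holds in $\ck^\to$, whose $\mu$-presentable objects are the morphisms between $\mu$-presentable objects; we call these \emph{$\mu$-presentable morphisms}. A strongly class-$\lambda$-accessible functor is strongly class-$\mu$-accessible. See \cite[2.8 and 3.8(2)]{CR1}.

(3) Let $\cc$ be a cone-coreflective class of morphisms with $\mu$-presentable domains in a cocomplete category. Then every morphism factors as a member of $\cof(\cc)$ followed by a member of $\cc^\square$; see \cite{C} or \cite[4.2(3)]{CR1}. This is the usual small object argument of length $\mu$, in which the cells attached to a morphism $g$ are taken from the set $\cc_g$.
\end{rem}

\begin{lemma}\label{lift}
The following hold in any model category.
\begin{enumerate}
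\item If $f=pw$ and $i$ has the left lifting property against $p$, then every square $i\to f$ factors through $(\id,p)\colon w\to f$.
\item A square from a cofibration to a fibration has a diagonal if it factors through a weak equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $(a,b)\colon i\to f$, a diagonal $k$ of $(wa,b)\colon i\to p$ gives the square $(a,k)\colon i\to w$.

(2) Write the weak equivalence as a trivial cofibration $j$ followed by a trivial fibration. By (1) the square factors through $j$, and $j$ lifts against the fibration.
\end{proof}

\begin{lemma}\label{chain}
Let $\ck$ be a model category such that $\cw\to\ck^\to$ is strongly class-$\lambda$-accessible, and let $\mu\vartriangleright\lambda$. Let $(f_d)_{d\in D}$ be a $\mu$-directed diagram of $\mu$-presentable objects of $\ck^\to$ whose colimit $f$ is a weak equivalence. Then every $d_0\in D$ starts a chain $(d_\alpha)_{\alpha<\lambda}$ in $D$ such that $\colim_\alpha f_{d_\alpha}$ is a $\mu$-presentable weak equivalence.
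\end{lemma}
\begin{proof}
By \ref{facts}(2), $f$ is also a $\mu$-directed colimit of $\mu$-presentable weak equivalences, so $f_d\to f$ factors through one of them, say $v_d$. As $v_d$ and $f_d$ are $\mu$-presentable, some transition square $f_d\to f_{d^+}$ with $d^+\geq d$ already factors through $v_d$. Put $d_{\alpha+1}=d_\alpha^+$ and take upper bounds at limit ordinals. The interleaved chain
$$
f_{d_0}\to v_{d_0}\to f_{d_1}\to v_{d_1}\to\cdots
$$
shows that $\colim_\alpha f_{d_\alpha}\cong\colim_\alpha v_{d_\alpha}$. This is a weak equivalence because the chain is $\lambda$-filtered, and it is $\mu$-presentable because $\lambda<\mu$.
\end{proof}

The next proposition is not used in Section~3. It shows that the word ``nice'' can be deleted from the results there. Its first paragraph is the argument of Dugger \cite[7.3]{D}, in the form given in \cite[\S4]{RR}.

\begin{propo}\label{nice}
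Every class-combinatorial model category is nice.
\end{propo}
\begin{proof}
Let $\ck$ be class-$\lambda$-combinatorial, and let $\ci$ and $\cj$ be generating classes of cofibrations and trivial cofibrations as in \ref{def}(1) for $\lambda$. Their members are $\lambda$-presentable, so fibrations and trivial fibrations are closed under $\lambda$-filtered colimits. Consider a $\lambda$-filtered diagram $(f_d\colon X_d\to Y_d)_{d\in D}$, and let $F_d\colon\ck\to\ck^D$ be left adjoint to evaluation at $d$. By adjunction, the morphisms $F_d(j)$ with $d\in D$ and $j\in\cj$ form a cone-coreflective class with $\lambda$-presentable domains. So \ref{facts}(3) gives factorizations
$$
f_d\colon X_d\xrightarrow{\ j_d\ }Z_d\xrightarrow{\ q_d\ }Y_d,
$$
natural in $d$, with each $q_d$ a fibration. The evaluations and the colimit functor are cocontinuous and send $F_d(j)$ to coproducts of copies of $j$. Hence each $j_d$ and $\colim j_d$ are trivial cofibrations. Thus $\colim f_d$ is a weak equivalence if and only if the fibration $q=\colim q_d$ is trivial. In particular, $\cw$ is closed under $\lambda$-filtered colimits.

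Now let $\mu=\lambda^+$, and write a weak equivalence $f$ as a $\mu$-directed colimit of $\mu$-presentable morphisms $f_d$. We claim that each $d$ has a $d^+\geq d$ such that every square from a cofibration to $q_d$ acquires a diagonal after composition with the transition square $(u,v)\colon q_d\to q_{d^+}$.

Write $f_d=tc$ with $c$ a $\mu$-presentable cofibration and $t$ a trivial fibration, and choose $e$ with $ej_d=c$ and $te=q_d$. The composite of $(j_d,t)\colon c\to q_d$ with $q_d\to q$ has a diagonal, since $q$ is trivial. By presentability it has one at some stage $d^+$; that is, there is $h$ with $hc=uj_d$ and $q_{d^+}h=vt$. Factor the diagonal of $Z_{d^+}$ over $Y_{d^+}$ as a weak equivalence followed by a fibration
$$
(m_0,m_1)\colon M\to Z_{d^+}\times_{Y_{d^+}}Z_{d^+}.
$$
Then $m_0$ is a trivial fibration. Since $hej_d=uj_d$ and $q_{d^+}he=q_{d^+}u$, lifting $j_d$ against $(m_0,m_1)$ gives $H$ with $m_0H=he$ and $m_1H=u$. Let $(a,b)\colon i\to q_d$ be a square with $i$ a cofibration. Lifting $i$ against $t$ gives $k$ with $ki=ea$ and $tk=b$. Lifting $i$ against $m_0$ gives $G$ with $Gi=Ha$ and $m_0G=hk$. Then $m_1G$ is a diagonal of $(ua,vb)$, as claimed.

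Let $C=(d_\alpha)_{\alpha<\lambda}$ be a chain with $d_{\alpha+1}=d_\alpha^+$. By the claim, $\colim_\alpha q_{d_\alpha}$ lies in $\ci^\square$, and $\colim_\alpha j_{d_\alpha}$ is a weak equivalence by the first paragraph. So $f_C=\colim_\alpha f_{d_\alpha}$ is a $\mu$-presentable weak equivalence. Such a chain starts at every element of $D$. Hence these chains, preordered by inclusion of the down-sets they generate, form a $\mu$-directed set, and $f=\colim_C f_C$. Thus $\cw$ is class-$\mu$-accessible. If $f$ is $\mu$-presentable in $\cw$, it is a retract of some $f_C$, so it is $\mu$-presentable in $\ck^\to$.
\end{proof}

\section{Left Bousfield localizations}

Let $L$ be an endofunctor of a model category $\ck$ which preserves weak equivalences and is \emph{homotopy idempotent}: it comes with a natural transformation $\eta\colon\Id\to L$ such that all $L\eta_X$ and $\eta_{LX}$ are weak equivalences. An \emph{$L$-equivalence} is a morphism $f$ for which $Lf$ is a weak equivalence. The $L$-equivalences include the weak equivalences and every $\eta_X$, satisfy 2-out-of-3, and are closed under retracts.

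\begin{defi}
An \emph{$L$-trivial cofibration} is a cofibration which is an $L$-equivalence. An \emph{$L$-fibration} is a morphism with the right lifting property against all $L$-trivial cofibrations. If the cofibrations, $L$-equivalences and $L$-fibrations form a model structure, it is called the \emph{$L$-localization} and denoted by $\ck_L$.
\end{defi}

Given $f\colon X\to Y$, choose a factorization $Lf=qj$ into a trivial cofibration and a fibration. Let $P(f)$ be the pullback in the right-hand square below, and let $e$ be the induced morphism with $pe=f$.
\begin{equation}\label{P}
\vcenter{\xymatrix@=3pc{
X\ar[r]^-{e}\ar[d]_{\eta_X} & P(f)\ar[r]^-{p}\ar[d] & Y\ar[d]^{\eta_Y}\\
LX\ar[r]_{j} & W\ar[r]_{q} & LY
}}\tag{$*$}
\end{equation}

\begin{lemma}[Bousfield--Friedlander]\label{BF}
Suppose that $\ck$ is right proper and that $L$-equivalences are stable under pullback along $L$-fibrations. Then in \eqref{P} the morphism $e$ is an $L$-equivalence and $p$ is an $L$-fibration. Moreover, $\ck_L$ exists.
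\end{lemma}
\begin{proof}
We first show that $q$ is an $L$-fibration. Since $j$, $Lj$ and $\eta_{LX}$ are weak equivalences, so is $\eta_W$. Thus both components of $\eta\colon q\to Lq$ are weak equivalences. Take a square $i\to q$, where $i\colon A\to B$ is an $L$-trivial cofibration. Choose factorizations
$$
LB\to V\to LLY\qquad\text{and}\qquad LA\to U\to V\times_{LLY}LW,
$$
each into a weak equivalence followed by a fibration. They factor $Li\to Lq$ through a morphism $v\colon U\to V$, which is a weak equivalence by 2-out-of-3, and both components of $v\to Lq$ are fibrations. By right properness and 2-out-of-3, the object $v\times_{Lq}q$ of $\ck^\to$ is again a weak equivalence. The square $i\to q$ factors through it, so it has a diagonal by \ref{lift}(2).

Consequently $p$ is an $L$-fibration, $P(f)\to W$ is an $L$-equivalence by hypothesis, and $e$ is one by 2-out-of-3. Factoring $e$ as a cofibration followed by a trivial fibration, we write $f$ as an $L$-trivial cofibration followed by an $L$-fibration. Finally, let $g$ be both an $L$-fibration and an $L$-equivalence, and write $g=tc$ with $c$ a cofibration and $t$ a trivial fibration. Then $c$ is $L$-trivial, so $g$ is a retract of $t$. Hence such morphisms $g$ are exactly the trivial fibrations, and the model category axioms follow.
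\end{proof}

\begin{theo}\label{main}
Let $\ck$ be a nice, right proper, class-combinatorial model category. Let $L$ be a strongly class-accessible, homotopy idempotent endofunctor of $\ck$ which preserves weak equivalences, and assume that $L$-equivalences are stable under pullback along $L$-fibrations. Then $\ck_L$ exists, and there is $\lambda$ such that the following hold for every $\mu\vartriangleright\lambda$.
\begin{enumerate}
\item The class $\cj$ of $\mu$-presentable $L$-trivial cofibrations is cone-coreflective, and $\cof(\cj)$ is the class of all $L$-trivial cofibrations.
\item A $\mu$-presentable morphism $f$ factors through a $\mu$-presentable object as an $L$-trivial cofibration followed by an $L$-fibration if and only if there is a weak equivalence $Z\to P(f)$ with $Z$ $\mu$-presentable.
\end{enumerate}
\end{theo}
\begin{proof}
Existence is \ref{BF}. By \ref{facts}, we can choose $\lambda$ so that $\ck$ is class-$\lambda$-combinatorial and both $L$ and $\cw\to\ck^\to$ are strongly class-$\lambda$-accessible. Let $\mu\vartriangleright\lambda$.

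(1) Both assertions come from the following statement.
\begin{enumerate}
\item[$(\dagger)$] For every $L$-equivalence $w$ there is a set $\cj_w\subseteq\cj$ such that each square from a $\mu$-presentable cofibration to $w$ factors through a member of $\cj_w$.
\end{enumerate}
To prove it, write $w$ as a $\mu$-directed colimit of $\mu$-presentable morphisms $w_d$, and apply \ref{chain} to the diagram $(Lw_d)$, whose colimit is $Lw$. Since $L$ preserves colimits of $\lambda$-chains, each $w_d\to w$ factors through a $\mu$-presentable $L$-equivalence $w'_d=\colim_\alpha w_{d_\alpha}$. Factor $w'_d$ as a $\mu$-presentable cofibration $j_d$ followed by a trivial fibration. Then $j_d\in\cj$. A square from a $\mu$-presentable cofibration to $w$ factors through some $w_d$, hence through $w'_d$, hence through $j_d$ by \ref{lift}(1). So the $j_d$ form the required set.

Any morphism $f$ is an $L$-equivalence $e$ followed by an $L$-fibration. By \ref{lift}(1), a square from a member of $\cj$ to $f$ factors through $e$, and thus through a member of $\cj_e$. So $\cj$ is cone-coreflective.

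Since $\ck_L$ is a model category, $\cof(\cj)$ consists of $L$-trivial cofibrations. Conversely, by \ref{facts}(3), an $L$-trivial cofibration $g$ can be written as $g=wc$ with $c\in\cof(\cj)$ and $w\in\cj^\square$. Then $w$ is an $L$-equivalence, so by $(\dagger)$ it has the right lifting property against all $\mu$-presentable cofibrations. Hence $w$ is a trivial fibration and $g$ is a retract of $c$.

(2) Let $f\colon X\to Y$ be $\mu$-presentable and put $P=P(f)$. Suppose that $Z\to P$ is a weak equivalence with $Z$ $\mu$-presentable. Write $P$ as a $\mu$-directed colimit of $\mu$-presentable objects $P_d$, and choose $d_0$ so that $Z\to P$ and $e$ both factor through $P_{d_0}$. Lemma~\ref{chain}, applied to $(Z\to P_d)_{d\geq d_0}$, gives a weak equivalence $Z\to Z_1=\colim_\alpha P_{d_\alpha}$. Thus $e$ factors as $X\to Z_1\to P$, where $Z_1$ is $\mu$-presentable and $Z_1\to P$ is a weak equivalence.

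Factor $Z_1\to Y$ as a trivial cofibration followed by a fibration $p'\colon Z_2\to Y$, with $Z_2$ $\mu$-presentable. Lifting against the fibration $p$ extends $Z_1\to P$ to a weak equivalence $s\colon Z_2\to P$ with $ps=p'$. By \ref{lift}(1), any square from an $L$-trivial cofibration to $p'$ factors through $s$. So $p'$ is an $L$-fibration by \ref{lift}(2). The morphism $X\to Z_2$ is an $L$-equivalence because $e$ and $s$ are. It remains to factor it through a $\mu$-presentable object as a cofibration followed by a trivial fibration.

Conversely, let $X\to Z\to Y$ be a factorization of $f$ as in the statement. Lifting $X\to Z$ against $p$ gives $s\colon Z\to P$ under $X$ and over $Y$. It is a weak equivalence between fibrant objects of $\ck_L/Y$. By Ken Brown's lemma \cite[1.1.12]{Ho}, a functor between model categories which sends trivial fibrations to weak equivalences preserves weak equivalences between fibrant objects. Applied to the forgetful functor $\ck_L/Y\to\ck$, this shows that $s$ is a weak equivalence of $\ck$.
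\end{proof}

The proof of (2) works for any choice of $P(f)$, so the condition in (2) does not depend on that choice.

\begin{coro}\label{cor}
Under the hypotheses of \ref{main}, $\ck_L$ is class-combinatorial if and only if there is $\nu$ such that, for all $\mu\trianglerighteq\nu$ and all $\mu$-presentable $f$, the object $P(f)$ receives a weak equivalence from a $\mu$-presentable object.

In particular, $\ck_L$ is class-combinatorial if there is $\nu$ such that the $\mu$-presentable objects of $\ck$ are closed under pullbacks for all $\mu\trianglerighteq\nu$.
\end{coro}
\begin{proof}
Each of these conditions on $\nu$, and also that of being class-$\nu$-combinatorial, persists when $\nu$ is sharply increased. So we may assume $\nu\vartriangleright\lambda$, with $\lambda$ as in the proof of \ref{main}. The system (cofibrations, trivial fibrations) is the same in $\ck_L$ as in $\ck$. For the other system, \ref{main}(1) gives \ref{def}(1), and \ref{main}(2) identifies \ref{def}(2) with the stated condition. For the last assertion, let $f$ be $\mu$-presentable. In \eqref{P}, the objects $Y$, $LX$ and $LY$ are $\mu$-presentable, and $W$ can be chosen so. Hence $P(f)$ itself is $\mu$-presentable.
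\end{proof}

For small simplicial presheaves on a complete simplicial category, closure under pullbacks is part of the statement of \cite[2.3]{CR2}. So the correction does not affect the applications \cite[3.15 and 3.16]{CR2}. In general, the condition in \ref{cor} can fail.

\begin{exam}\label{counter}
We construct $\ck$ and $L$ which satisfy all the hypotheses of \cite[3.14]{CR2}, but for which $\ck_L$ is not class-combinatorial.

\emph{The category.} Fix a field $k$. For every infinite cardinal $\kappa$, let $V_\kappa$ be a vector space of dimension $\kappa$, and let $R_\kappa=k\oplus V_\kappa$ be the commutative algebra with $V_\kappa^2=0$. Let $\cm$ be the category of families $(M_\kappa)$, where $M_\kappa$ is an $R_\kappa$-module which is zero for all $\kappa$ outside some set. Morphisms are families of homomorphisms. This category is locally small, and it has small limits and colimits, computed componentwise. A family of finitely presented modules with finitely many nonzero components is finitely presentable, and every family is a filtered colimit of such families. So $\cm$ is locally class-$\omega$-presentable, and by \ref{facts}(2) so is
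$$
\ck=\cm^\to.
$$

\emph{The model structure.} Let the weak equivalences of $\ck$ be the isomorphisms, and let every morphism be both a cofibration and a fibration. This model structure is proper. It is nice, because $x\mapsto\id_x$ is an equivalence $\ck\to\cw$ whose composite with the inclusion into $\ck^\to$ preserves colimits and finitely presentable objects. It is simplicial with discrete mapping spaces: the tensor and cotensor with a simplicial set $S$ are the copower and power by $\pi_0S$, and axiom SM7 holds because every map of discrete simplicial sets is a Kan fibration.

It is also class-$\omega$-combinatorial. Condition \ref{def}(2) holds since one factor can be taken to be an identity. The trivial cofibrations are generated by $\id_0$. For the cofibrations, let $\cc$ be the class of all $\mu$-presentable morphisms, which is cone-coreflective by \ref{facts}(2). It contains $0\to A$ and the codiagonal $A+A\to A$ for every $\mu$-presentable $A$. So a member of $\cc^\square$ induces bijections on all these $\hom(A,-)$ and is therefore invertible. By \ref{facts}(3), $\cof(\cc)$ consists of all morphisms.

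\emph{The functor.} For an object $x\colon M\to N$ of $\ck$, put
$$
Lx=\id_N,\qquad \eta_x=(x,\id_N)\colon x\to Lx.
$$
The functor $L$ preserves isomorphisms, colimits and finitely presentable objects, and $L\eta$ and $\eta L$ are identities. A morphism $(a,b)$ of $\ck$ is an $L$-equivalence exactly when $b$ is invertible, so $L$-equivalences are stable under all pullbacks. Thus every hypothesis of \cite[3.14]{CR2} holds.

\emph{Failure of \ref{def}{\rm(2)} in $\ck_L$.} Let $\mu$ be any regular cardinal. Regard $R=R_\mu$ and $V=V_\mu$ as families concentrated at $\mu$. Let $x\colon R\to R$ be multiplication by a nonzero element of $V$. Then $x$ is a finitely presentable object of $\ck$, and $\ker x=V$. Consider any factorization
$$
0\longrightarrow z\longrightarrow x
$$
into an $L$-trivial cofibration and an $L$-fibration. Since $0\to z$ is an $L$-equivalence, $z$ has the form $M\to0$. So $z\to x$ is given by a morphism $r\colon M\to\ker x=V$. Let $y$ be the object $V\to0$. As $0\to y$ is an $L$-trivial cofibration, the inclusion $y\to x$ lifts to $z$. This means that $r$ has a section, so $V$ is a retract of $M$.

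But $V$ is not $\mu$-presentable, for it is the $\mu$-directed union of its subspaces of dimension less than $\mu$, all of which are proper submodules. Hence neither $M$ nor $z$ is $\mu$-presentable. So $\ck_L$ violates \ref{def}(2) for every $\mu$, and it is not class-combinatorial.
\end{exam}

\end{document}
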